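\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bbm,enumerate,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MSPE}{\mathrm{MSPE}}
\newcommand{\mb}{\mathbf}
\newcommand{\mbb}{\boldsymbol}
\newcommand{\bet}{\boldsymbol\beta}
\newcommand{\A}{\mathcal{A}}

\title{Sharp error bounds for regression after $b$-bit min-wise hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$b$-bit min-wise hashing replaces each row of a sparse design matrix by $L$ labels of $b$ bits. When all rows have $q$ non-zero entries, Shah and Meinshausen showed that a linear signal with unit coefficient vector can be approximated from these labels with mean squared error $O(q/L)$. We show that the worst-case error is in fact of exact order
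\[
\frac{q}{L\min\{b,\log(e+L/q)\}}.
\]
We also find how the error depends on the column densities, and its leading constant for each fixed $b$.

Our bounds allow rows of different lengths, with no restriction on $L$. If the lengths are at most $q$ and take $N$ values, the worst-case error for fixed $b$ is of exact order $q\min\{N,\log(e+L)\}/L$. Although this logarithm is unavoidable in approximation, it need not enter the statistical rate. With enough permutations, a form of ridge regression on the hashed data attains the minimax rate $\sigma\|\bet\|_2\sqrt{q/n}$ for arbitrary row lengths up to $q$.
\end{abstract}

\section{Introduction}
In text and web applications, a design matrix $\mb X\in\R^{n\times p}$ may have millions of rows and columns and yet only a few hundred non-zero entries per row. A popular way to handle such data is to compress them by $b$-bit min-wise hashing \citep{LK11,LSMK11}, and to regress on the resulting matrix $\mb S$. The number $L$ of permutations determines the cost of hashing, and $bL$ determines the storage per row. One would like to know what accuracy a given pair $(b,L)$ buys.

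The basic result is Theorem~1 of \citet{SM18}. Suppose $\mb X\in[-1,1]^{n\times p}$ has exactly $q$ non-zero entries in each row. Write $\gamma_k=\|\mb X_k\|_2^2/n$ for the density of column $k$, and put $\theta=1/(2^b-1)$. They construct a vector $\mb b^*$ with
\begin{equation}\label{eq:SM}
\frac1n\E\|\mb S\mb b^*-\mb X\bet\|_2^2\le\frac{(2-q/p)\,q}{L}\sum_{k=1}^p\beta_k^2\{\theta+(1-\theta)\gamma_k\},
\end{equation}
and deduce prediction error bounds of order $\sigma\|\bet\|_2\sqrt{q/n}$. Three questions remain.
\begin{enumerate}[(a)]
\item The contribution of column $k$ to \eqref{eq:SM} essentially stops decreasing once $2^b$ exceeds $1/\gamma_k$. Are further bits really of no use?
\item What is the approximation error when the row lengths $q_i$ differ?
\item Does the rate $\sigma\|\bet\|_2\sqrt{q/n}$ survive in that case?
\end{enumerate}
Appendix~A.4 of \citet{SM18} addresses (b) with a bound in terms of the average length $\bar q$, subject to an upper limit on $L$. That limit forces the bound to be at least $\frac3{4n}\sum_i(\mb x_i^T\bet)^2(q_i/\bar q-1)^2$. If lengths vary by a fixed proportion, as the lengths of documents do, the bound is therefore comparable to the error of predicting zero.

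\subsection{Our contributions and organisation of the paper}
Section~\ref{sec:hash} recalls the hashing scheme. Section~\ref{sec:approx} contains the main result, Theorem~\ref{thm:upper}, and lower bounds to accompany it. In answer to (a), the term $\gamma_k$ in \eqref{eq:SM} can be divided by a multiple of $\log(e+\min\{2^b\gamma_k,L/q\})$, and by no more. In answer to (b), unequal lengths cost at most a factor $\log(e+L)$. This factor is necessary, and the maximum length cannot be replaced by the average. For equal lengths and fixed $b$ we also obtain the exact leading constant. With $b=8$ and a column of density $1/2$, it is about eleven times smaller than that in \eqref{eq:SM}.

Section~\ref{sec:pred} turns to prediction in linear and logistic models, and answers (c) affirmatively for a centred form of ridge regression. Section~\ref{sec:disc} lists what is left open. Proofs are in the appendix.

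\subsection{Related work}
We know of no earlier improvement of \eqref{eq:SM}, and of no lower bound for this approximation problem. We take two ideas from \citet{SM18}: the coefficients are built from centred label indicators, and they are weighted according to the rank of each variable. Our use of Laplace transforms is a continuous version of their power series argument for row-scaled signals.

Much work on min-wise hashing concerns the estimation of a single similarity. Variance reduction by likelihood methods and control variates is studied by \citet{LK11b} and \citet{Kang21}. The Minner estimator \citep{Ahle} exploits the ranks of the elements of a known query set, and \citet{PSW14} prove space lower bounds for estimating intersections. These works do not bound the distance of a signal from the column space of $\mb S$. Properties of the resemblance kernel and its random features appear in \citet{BJD13}, \citet{Tripp23} and \citet{Zhang26}.

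General theory for random features \citep{Bach17,RR17} is phrased in terms of source conditions or the norm of a reproducing kernel Hilbert space. It leaves open how large these quantities are for linear signals on rows of different lengths. The comparison of a random kernel matrix with its mean in Appendix~\ref{app:ridge} is standard in that theory. It is also known that the bias of ridge regression is governed by a weaker condition than membership of the Hilbert space \citep{HW17}. Our contribution there is a matrix inequality that verifies such a condition.

The other tools are classical: exponential ranks \citep{Cohen97}, the decomposition of $U$-statistics \citep{Hoeffding48}, and rational functions with geometrically spaced zeros \citep{Newman64}. We prove everything we need about them.

\section{$b$-bit min-wise hashing}\label{sec:hash}
\subsection{Notation}
Rows and columns of $\mb X$ are written $\mb x_i$ and $\mb X_k$, and $\mb s_i$ is the $i$th row of $\mb S$. Throughout, $\mb X\in[-1,1]^{n\times p}$. Let $\mb z_i=\{k:X_{ik}\ne0\}$, and call $q_i=|\mb z_i|\ge1$ the length of row $i$. We put $\nu=2^{-b}$, so that $\theta=\nu/(1-\nu)\in[\nu,2\nu]$. The letters $c$ and $C$ in inequalities denote positive absolute constants, which may change from line to line. We write $x\asymp y$ when $cy\le x\le Cy$, and $\log_+x=\max(0,\log x)$.

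\subsection{Construction of $\mb S$}
We use the randomised scheme analysed by \citet{SM18}. Take independent uniform permutations $\pi_1,\ldots,\pi_L$ of $\{1,\ldots,p\}$, and independent labels $\Psi_{kl}$ uniform on $\{1,\ldots,2^b\}$. Let $H_{il}$ be the element of $\mb z_i$ that minimises $\pi_l$. The matrix $\mb S$ has $L$ blocks of $2^b$ columns, with entries
\[
S_{ilc}=X_{iH_{il}}\ind_{\{\Psi_{H_{il}l}=c\}},\qquad l=1,\ldots,L,\quad c=1,\ldots,2^b.
\]
We may and do generate $\pi_l$ by ranking independent standard exponential variables $U_{1l},\ldots,U_{pl}$.

\section{Approximation error}\label{sec:approx}
Ridge regression requires an approximating vector that is both accurate and small. We measure the two together, defining for $\tau\ge0$
\[
\A_\tau(\mb X,\bet)=\E\min_{\mb b}\Big\{\frac1n\|\mb X\bet-\mb S\mb b\|_2^2+\tau\|\mb b\|_2^2\Big\}.
\]
The case $\tau=0$ is the approximation error itself. When the row lengths take at most $N$ values, we write
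\begin{equation}\label{eq:par}
\eta=2^{-b}+\tau,\qquad \ell=\log\Big(e+\frac L{1+\tau}\Big),\qquad\Lambda=\min\{N,\ell\}.
\end{equation}
Equal lengths correspond to $\Lambda=1$, and always $\Lambda\le\log(e+L)$.

\subsection{Upper bounds}
\begin{thm}\label{thm:upper}
Suppose the row lengths are at most $q$ and take at most $N$ values. Let $\gamma_k$ be any numbers with $\|\mb X_k\|_2^2/n\le\gamma_k\le1$.
\begin{enumerate}[(i)]
\item For all $b,L\ge1$ and $\tau\ge0$,
\[
\A_\tau(\mb X,\bet)\le\frac{Cq\Lambda}L\sum_{k=1}^p\beta_k^2(\eta+\gamma_k).
\]
\item If $L\ge q\Lambda^2$, then
\[
\A_\tau(\mb X,\bet)\le\frac{Cq}L\sum_{k=1}^p\beta_k^2\Big\{\Lambda\eta+\frac{\gamma_k}{\log(e+M_k)}\Big\},\qquad M_k=\min\Big\{\frac{\gamma_k}{\Lambda\eta},\frac L{q\Lambda^2}\Big\}.
\]
\end{enumerate}
If some rows are longer than $q$, and $N$ bounds the number of lengths up to $q$, then (i) holds with $n^{-1}\sum_{i:q_i>q}(\mb x_i^T\bet)^2$ added to its right-hand side.
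\end{thm}

For equal lengths and $\tau=0$, part (i) is \eqref{eq:SM} up to a constant, and part (ii) improves its order. Taking $\gamma_k=1$, we obtain for every such design and all $b$ and $L$
\begin{equation}\label{eq:head}
\A_0(\mb X,\bet)\le\frac{Cq\|\bet\|_2^2}{L\min\{b,\log(e+L/q)\}}.
\end{equation}
Thus, until $2^b$ reaches $L/q$, the worst-case error is inversely proportional to the storage $bL$.

The reason for the gain is as follows. If variable $k$ is present in a row, it is selected by permutation $l$ with conditional probability $v=e^{-(q-1)U_{kl}}$. When $U_{kl}$ is small, selection is nearly certain, and the permutation reveals the presence of $k$ with a variance of only about $\theta+qU_{kl}$. Inverse-variance weighting then accumulates a precision of order $(L/q)\int_0^1(\theta+t)^{-1}dt\asymp bL/q$.

Two obstacles must be overcome. First, such weights are concentrated on few permutations, so their sum fluctuates, and the fluctuation cancels the gain. We remove it with a control variate computed from the other $L-1$ permutations. Second, a weight function $w$ multiplies the signal in row $i$ by its Laplace transform $\hat w(q_i)$. We therefore need $\hat w$ to be close to $1$ at all the row lengths at once.

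\subsection{Lower bounds}
Let $\mathcal R_\tau(q,N,\gamma)$ be the supremum of $\A_\tau(\mb X,\bet)$ over unit vectors $\bet$ and over designs, of any size, whose row lengths are at most $q$ and take at most $N$ values, and whose column densities are at most $\gamma$.

\begin{thm}\label{thm:lower}
Let $q\ge2$, $1\le N\le q$ and $\eta L^{-1/2}\le\gamma\le1/2$. If $N=1$, it suffices that $\eta/L\le\gamma\le1/2$. Then
\begin{equation}\label{eq:lower}
\mathcal R_\tau(q,N,\gamma)\ge\frac{cq}L\bigg\{\Lambda\eta+\frac{\gamma}{\log(e+\min\{\gamma/(\Lambda\eta),L/q\})}\bigg\}.
\end{equation}
Moreover, for every $b$ and $L$ there are a design with average row length at most $2$ and a unit vector $\bet$ such that $\A_0(\mb X,\bet)\ge c$. Both statements hold for binary designs, and remain true if an unpenalised intercept is allowed.
\end{thm}

Some lower limit on $\gamma$ is needed, because $\mb b=\mb0$ has error at most $q\gamma$. The second statement shows that $q$ cannot be replaced by $\bar q$ in Theorem~\ref{thm:upper}. Comparing the two theorems gives the following.

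\begin{cor}\label{cor:sharp}
Under the conditions of Theorem~\ref{thm:lower}, the two sides of \eqref{eq:lower} are of the same order if $N=1$, if $\gamma\le\eta$, or if $L\ge q\Lambda^3$. In particular, for all $q\ge2$, $b$ and $L$,
\[
\mathcal R_0(q,1,1/2)\asymp\frac q{L\min\{b,\log(e+L/q)\}}.
\]
With constants depending only on $b$, we also have $\mathcal R_0(q,N,1/2)\asymp q\min\{N,\log(e+L)\}/L$.
\end{cor}

Indeed, if $L\ge q\Lambda^3$ then $L/(q\Lambda^2)\ge(L/q)^{1/3}$, and Theorem~\ref{thm:upper}(ii) applies. This covers $N=1$ with $L\ge q$. The other cases follow from Theorem~\ref{thm:upper}(i).

\subsection{The leading constant}
For $0\le\gamma<1$, define
\[
V_\gamma(v)=\theta(1-\gamma v)+\gamma v(1-v),\qquad I_b(\gamma)=\int_0^1\frac{v}{V_\gamma(v)}\,dv.
\]
\begin{thm}\label{thm:const}
Fix $b$ and $\gamma_0<1$, and let $L\ge q\ge2$. If every row has length $q$ and $\gamma_k=\|\mb X_k\|_2^2/n\le\gamma_0$ for all $k$, then
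\[
\A_0(\mb X,\bet)\le\Big\{1+O\Big(\frac1q+\frac qL\Big)\Big\}\frac qL\sum_{k=1}^p\frac{\beta_k^2}{I_b(\gamma_k)},
\]
where the implied constant depends only on $b$ and $\gamma_0$. Conversely, fix $\gamma\in(0,1)$. There are binary designs with rows of length $q$ and first-column density tending to $\gamma$ as $n\to\infty$ such that, for $\bet=(1,0,\ldots,0)^T$,
\[
\liminf_{n\to\infty}\A_0(\mb X,\bet)\ge\Big\{1-O\Big(\frac1q+\frac qL\Big)\Big\}\frac q{LI_b(\gamma)},
\]
where the implied constant depends only on $b$ and $\gamma$.
\end{thm}

We have $V_\gamma(v)=\theta+(1-\theta)\gamma v-\gamma v^2$. Hence for every $b$ and every $\gamma>0$,
\[
1/I_b(\gamma)<2\{\theta+(1-\theta)\gamma\},
\]
and the right-hand side is the constant in \eqref{eq:SM} in the sparse limit $q/p\to0$. For $b=1$, the constant $2$ becomes $2\gamma/\log\{1/(1-\gamma)\}$. For $b=8$ and $\gamma=1/2$, the constant $1.004$ becomes $0.091$.

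\section{Prediction error}\label{sec:pred}
In the linear model, $\mb Y=\alpha^*\mb1+\mb X\bet+\mbb\varepsilon$, where $\mbb\varepsilon$ is independent of the hashing and has mean zero and covariance $\sigma^2\mb I$. For fitted values $\hat{\mb Y}$, let $\MSPE=n^{-1}\E\|\hat{\mb Y}-\alpha^*\mb1-\mb X\bet\|_2^2$.

In the logistic model, the $Y_i$ are independent Bernoulli variables with means $p_i$ and log-odds $\mb x_i^T\bet$. With $\psi(t)=\log(1+e^t)$, the excess risk of $\mb b$ is
\[
\mathcal E(\mb b)=\frac1n\sum_{i=1}^n\{\psi(\mb s_i^T\mb b)-\psi(\mb x_i^T\bet)-p_i(\mb s_i^T\mb b-\mb x_i^T\bet)\}.
\]

\subsection{Ridge and logistic regression}
A standard argument converts Theorem~\ref{thm:upper} into risk bounds.
\begin{prop}\label{prop:pred}
Let $\tau>0$. In the linear model, minimising $n^{-1}\|\mb Y-\alpha\mb1-\mb S\mb b\|_2^2+\tau\|\mb b\|_2^2$ over $(\alpha,\mb b)$ gives
\[
\MSPE\le\A_\tau(\mb X,\bet)+\frac{\sigma^2L}{4n\tau}+\frac{\sigma^2}n.
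\]
In the logistic model, the minimiser $\hat{\mb b}$ of $n^{-1}\sum_i\{\psi(\mb s_i^T\mb b)-Y_i\mb s_i^T\mb b\}+\tau\|\mb b\|_2^2$ satisfies
\[
\E\,\mathcal E(\hat{\mb b})\le\A_\tau(\mb X,\bet)+\frac{L}{16n\tau}.
\]
\end{prop}

For equal lengths, the choice $\tau=\sigma L/(\|\bet\|_2\sqrt{nq})$ yields
\[
\MSPE\le C\sigma\|\bet\|_2\sqrt{\frac qn}+\frac{Cq\|\bet\|_2^2}{L\log(e+\min\{2^b,L/q,1/\tau\})}+\frac{\sigma^2}n.
\]
The gain in \eqref{eq:head} therefore carries over to prediction when the number of permutations, rather than the sample size, limits the accuracy. For unequal lengths, the same choice of $\tau$ gives consistency in both models (with $\sigma=1$ in the logistic case). The leading term, however, acquires a logarithmic factor, which we now remove in the linear model.

\subsection{The optimal rate for unequal row lengths}
Centre and rescale each block of $\mb S$, forming the matrix $\mb T$ with entries
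\[
T_{ilc}=X_{iH_{il}}\big(\ind_{\{\Psi_{H_{il}l}=c\}}-\nu\big)\big/\sqrt{L(1-\nu)}.
\]
For each $\alpha$, let $\hat{\mb b}(\alpha)$ minimise $n^{-1}\|\mb Y-\alpha\mb1-\mb T\mb b\|_2^2+\lambda\|\mb b\|_2^2$. Choose $\hat\alpha$ to minimise the residual sum of squares $\|\mb Y-\alpha\mb1-\mb T\hat{\mb b}(\alpha)\|_2^2$, and set $\hat{\mb Y}=\hat\alpha\mb1+\mb T\hat{\mb b}(\hat\alpha)$. This requires one ridge regression for $\mb Y$ and one for $\mb1$.

\begin{thm}\label{thm:ridge}
Suppose only that all row lengths are at most $q$. For all $b,L\ge1$ and $\lambda>0$,
\[
\MSPE\le4q\lambda\|\bet\|_2^2+\frac{\sigma^2}{2n\lambda}+\frac{2\sigma^2}n+\frac{2q\|\bet\|_2^2}L\{1+2\log_+(1/\lambda)\}.
\]
For $\lambda=\sigma/(\|\bet\|_2\sqrt{8nq})$, the first two terms sum to $2\sqrt2\,\sigma\|\bet\|_2\sqrt{q/n}$.
\end{thm}

With this $\lambda$, the last term is of the same order as the first two once $L\ge\lambda^{-1}\log(e+1/\lambda)$.

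The usual hypercube argument shows that no estimator has a better worst-case rate, even with access to $\mb X$. Suppose that $d=\rho\sqrt{nq}/\sigma$ is an integer dividing $n$, and that the noise is Gaussian. Split the rows into $d$ equal groups, and give each group its own block of $q$ columns of ones. Let $\bet$ equal $\pm\rho/\sqrt{dq}$ on each block, with independent random signs, so that $\|\bet\|_2=\rho$. Each group mean is $\pm\rho\sqrt{q/d}$ and is observed with variance $\sigma^2d/n=\rho^2q/d$. The Bayes risk is thus an absolute constant times $\rho^2q/d=\sigma\rho\sqrt{q/n}$.

\section{Discussion}\label{sec:disc}
We have determined the order of the worst-case approximation error of $b$-bit min-wise hashing in three settings: for equal row lengths and all $b$ and $L$; for arbitrary lengths and fixed $b$; and for arbitrary lengths and all $b$ once $L\ge q\Lambda^3$. One regime remains open. When there are many lengths, $2^b\gamma$ is large and $L<q\Lambda^3$, our upper and lower bounds may differ by a factor of order $\Lambda\log(e+\Lambda)$.

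The lower bounds use designs with many rare columns, and particular designs may be easier. As in \citet{SM18}, errors are measured at the observed rows, the labels are fully random, and the best tuning parameters depend on $\|\bet\|_2$ and $\sigma$. We have not considered their row-scaled or interaction models. It would be interesting to know whether additional bits help there in the same way.

\appendix
\section{Approximation error results}
\subsection{Preliminary results}
For a function $g$ on $(0,\infty)$, write $\E g=\int_0^\infty g(t)e^{-t}dt$, with $\Var(g)$ defined accordingly, and let $\hat g(s)=\int_0^\infty g(t)e^{-st}dt$.

For each $k$, take functions $w_k$ and $h_k$ with finite second moments and $\E h_k=0$. Put $W_k=\E w_k^2$ and $\omega_k=\E h_k^2/(L-1)$. If $L=1$, we take $h_k=0$ and $\omega_k=0$, and omit all terms involving $h_k$. Define
\begin{equation}\label{eq:b}
a_{kl}=\frac{w_k(U_{kl})}L\Big\{1-\frac1{L-1}\sum_{m\ne l}h_k(U_{km})\Big\},\qquad
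b^*_{lc}=\sum_{k=1}^p\beta_ka_{kl}\frac{\ind_{\{\Psi_{kl}=c\}}-\nu}{1-\nu}.
\end{equation}
We bound $\A_\tau$ from above by evaluating its criterion at $\mb b^*$.

\begin{lem}\label{lem:row}
We have $\E\|\mb b^*\|_2^2=\{L(1-\nu)\}^{-1}\sum_k\beta_k^2W_k(1+\omega_k)$. Fix a row $i$, and put
\[
s=q_i,\qquad v(t)=e^{-(s-1)t},\qquad y_k=X_{ik}\beta_k,\qquad\mu_k=\E(w_kv)=\hat w_k(s).
\]
Let $\kappa_1=1$, let $\kappa_s=1+1/\{s(s-1)\}$ for $s\ge2$, and set
\[
P=\kappa_s\sum_ky_k^2\,\E\{w_k^2v(1-v)\},\qquad Q=\sum_ky_k^2\,\Var(w_kv-\mu_kh_k).
\]
Then
\begin{align*}
\E(\mb s_i^T\mb b^*-\mb x_i^T\bet)^2\le{}&\Big\{\sum_ky_k(1-\mu_k)\Big\}^2+\frac\theta L\sum_k\beta_k^2(1+\omega_k)\E\{w_k^2(1-X_{ik}^2v)\}\\
&+\frac{(\sqrt P+\sqrt Q)^2}L+\frac2L\sum_ky_k^2W_k\omega_k.
\end{align*}
\end{lem}

\begin{proof}
The factor in braces in \eqref{eq:b} is independent of the $l$th set of exponentials, and has second moment $1+\omega_k$. The centred label indicators are independent with mean zero for different $k$, and the variance of each is $\theta$. Since $2^b\theta=1/(1-\nu)$, the formula for $\E\|\mb b^*\|_2^2$ follows.

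\emph{Step 1: label collisions.} We have
\[
\mb s_i^T\mb b^*=\sum_lX_{iH_{il}}\sum_k\beta_ka_{kl}\chi_{kl},\qquad
\chi_{kl}=\frac{\ind_{\{\Psi_{kl}=\Psi_{H_{il}l}\}}-\nu}{1-\nu}.
\]
If $k=H_{il}$ then $\chi_{kl}=1$. Given the exponentials, the remaining $\chi_{kl}$ are uncorrelated, with mean zero and variance $\theta$. The conditional probability that $H_{il}=k$ given $U_{kl}$ is $\ind_{\{k\in\mb z_i\}}v(U_{kl})\ge X_{ik}^2v(U_{kl})$. So the terms with $k\ne H_{il}$ contribute at most the second term of the bound. They are orthogonal to the remaining part of the error, which is
\[
\sum_{k\in\mb z_i}y_k(Z_k-1),\qquad Z_k=\sum_la_{kl}\ind_{\{H_{il}=k\}}.
\]

\emph{Step 2: decomposition.} For $k\in\mb z_i$, let
\[
A_{kl}=w_k(U_{kl})\ind_{\{H_{il}=k\}},\qquad B_{kl}=\E(A_{kl}\mid U_{kl})=w_k(U_{kl})v(U_{kl}).
\]
Both have mean $\mu_k$, and
\[
\sum_ky_k(Z_k-\mu_k)=\frac1L\sum_l\zeta_l-\frac1{L(L-1)}\sum_{l\ne m}\xi_{lm},
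\]
where
\begin{align*}
\zeta_l&=\sum_ky_k(A_{kl}-B_{kl})+\sum_ky_k\{B_{kl}-\mu_k-\mu_kh_k(U_{kl})\},\\
\xi_{lm}&=\sum_ky_k(A_{kl}-\mu_k)h_k(U_{km}).
\end{align*}
The $\zeta_l$ are independent and centred, and $\xi_{lm}$ has conditional mean zero given either of the two sets of exponentials on which it depends. In particular $\E Z_k=\mu_k$, which accounts for the first term of the bound.

The single and double sums are orthogonal, and $\E\xi_{lm}\xi_{l'm'}=0$ unless $\{l,m\}=\{l',m'\}$. Since the $h_k(U_{k2})$ are independent and centred, $\E\xi_{12}^2\le\sum_ky_k^2W_k\E h_k^2$. The double sum, with its normalisation, thus has variance at most $2\E\xi_{12}^2/\{L(L-1)\}$, which gives the last term of the bound.

\emph{Step 3: the variance of $\zeta_1$.} The second sum in $\zeta_1$ has independent terms and variance $Q$. By Minkowski's inequality, it remains to show that the first has variance at most $P$. It vanishes if $s=1$, so let $s\ge2$ and drop the index $l$. We have $\E(A_k-B_k)^2=\E\{w_k^2v(1-v)\}$. For distinct $j,k\in\mb z_i$, we have $A_jA_k=0$, $\E B_jB_k=\mu_j\mu_k$ and
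\[
\E A_jB_k=\iint_{t<u}w_j(t)w_k(u)e^{-s(t+u)}e^t\,dt\,du.
\]
Therefore $\E(A_j-B_j)(A_k-B_k)=-\langle w_j,w_k\rangle$, where
\begin{align*}
\langle w_j,w_k\rangle&=\iint w_j(t)w_k(u)e^{-s(t+u)}(e^{\min(t,u)}-1)\,dt\,du\\
&=\int_0^\infty e^x\Big(\int_x^\infty w_j(t)e^{-st}dt\Big)\Big(\int_x^\infty w_k(u)e^{-su}du\Big)dx.
\end{align*}
This form is positive semidefinite, so $-\sum_{j\ne k}y_jy_k\langle w_j,w_k\rangle\le\sum_ky_k^2\langle w_k,w_k\rangle$. Finally, the Cauchy--Schwarz inequality gives
\[
\langle w_k,w_k\rangle\le\int_0^\infty\frac{e^{-(s-1)x}}s\int_x^\infty w_k^2(t)e^{-st}dt\,dx=\frac{\E\{w_k^2v(1-v)\}}{s(s-1)}.\qedhere
\]
\end{proof}

The next lemma is the source of all our lower bounds. It concerns the following binary designs. Fix $\gamma\in(0,1)$, positive integers $m$ and $s_1<\cdots<s_K=q-m$, and real numbers $\phi_1,\ldots,\phi_K$ with sum $1$. Put $\rho_j=\gamma|\phi_j|/\|\mbb\phi\|_1$.

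There are $\lfloor\rho_jn\rfloor$ rows of type $j$. Each has ones in the first $m$ columns and in $s_j$ private columns, that is, columns used by no other row. The remaining rows have type $0$, and each has ones in $q$ private columns only. Let $\beta_k=m^{-1/2}$ for $k\le m$, and $\beta_k=0$ otherwise. For $n\ge1/\gamma$, all column densities are at most $\gamma$.

\begin{lem}\label{lem:dual}
Let $u_1,\ldots,u_L$ be independent exponential variables with rate $m$, and put
\[
\Phi(u)=\sum_j\phi_je^{-s_ju},\qquad V(u)=\tau+(1-\gamma)\theta+\sum_j\rho_j(1-e^{-s_ju})(e^{-s_ju}+\theta).
\]
For the designs above, even if an unpenalised intercept is allowed,
\[
\liminf_{n\to\infty}\A_\tau(\mb X,\bet)\ge m\,\E\bigg\{\frac1{1-\gamma}+\frac{\|\mbb\phi\|_1^2}\gamma+\sum_{l=1}^L\frac{\Phi(u_l)^2}{V(u_l)}\bigg\}^{-1}.
\]
The same holds if the rows of type $0$ have any other fixed positive length.
\end{lem}

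\begin{proof}
Construct the hashing for all $n$ on one probability space, and condition on the exponentials and labels of the first $m$ columns. Let $u_l=\min_{k\le m}U_{kl}$, and let $c_l$ be the label of the minimising column.

The rows of $\mb S$ are now independent, as are the blocks within a row. In a row of type $j\ge1$, block $l$ receives the label $c_l$ with probability $v_{jl}=e^{-s_ju_l}$, and otherwise receives a uniform label. In a row of type $0$ it receives a uniform label.

There are finitely many combinations of type and labels. By the strong law, for each $\epsilon>0$, every combination eventually has frequency at least $1-\epsilon$ times its probability, where the types have probabilities $1-\gamma,\rho_1,\ldots,\rho_K$. The empirical criterion is then at least $1-\epsilon$ times the population criterion, simultaneously for all intercepts and coefficients. By Fatou's lemma, it suffices to bound the population criterion from below.

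Subtracting its mean from each block of $\mb b$ and adjusting the intercept $\alpha$ leaves the fit unchanged and does not increase the penalty. So assume that each block sums to zero, and let $g_l=b_{lc_l}$. By the Cauchy--Schwarz inequality, $\sum_cb_{lc}^2\ge g_l^2/(1-\nu)$. Under a uniform label, block $l$ therefore contributes mean zero and variance at least $\theta g_l^2$. In a row of type $j$, it contributes mean $g_lv_{jl}$ and variance at least $g_l^2(1-v_{jl})(v_{jl}+\theta)$. The population criterion is thus at least
\[
\Delta=(1-\gamma)\alpha^2+\sum_j\rho_je_j^2+\sum_lV(u_l)g_l^2,\qquad e_j=\sqrt m-\alpha-\sum_lg_lv_{jl}.
\]
Now $\sqrt m=\alpha+\sum_j\phi_je_j+\sum_l\Phi(u_l)g_l$, and $\sum_{j:\phi_j\ne0}\phi_j^2/\rho_j=\|\mbb\phi\|_1^2/\gamma$. Another application of the Cauchy--Schwarz inequality shows that $m$ is at most $\Delta$ times the expression in braces.
\end{proof}

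\subsection{Proof of Theorem~\ref{thm:upper}}
We use the weights of Lemma~\ref{lem:weights} in Appendix~\ref{app:tech}, with $\mathcal Q$ the set of row lengths up to $q$ and $\ell$ as in \eqref{eq:par}. For a row of length at most $q$, the first term in Lemma~\ref{lem:row} is at most $qe^{-2\ell}\sum_ky_k^2$, by the Cauchy--Schwarz inequality. Note also that the average of $y_k^2$ over the rows is at most $\gamma_k\beta_k^2$.

For (i), take $h_k=0$, and let every $w_k$ be the weight with $J=1$. Then $W_k\le32q\Lambda$, and $P,Q\le Cq\Lambda\sum_ky_k^2$. Lemma~\ref{lem:row} gives
\[
\A_\tau\le\frac{Cq}L\sum_k\beta_k^2\{\Lambda\eta+\Lambda\gamma_k+\gamma_kLe^{-2\ell}\}.
\]
Since $\gamma_kLe^{-2\ell}\le\gamma_k(1+\tau)\le\gamma_k+\eta$, this proves (i). For a row longer than $q$ the variance bounds are unchanged, and the first term in Lemma~\ref{lem:row} is $(\mb x_i^T\bet)^2\{1-\hat w(q_i)\}^2\le(\mb x_i^T\bet)^2$. This proves the last assertion of the theorem.

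For (ii), we may assume $L\ge2$, as otherwise $q=\Lambda=1$ and (i) suffices. Put $M_k'=\max(1,M_k)$, so that $M_k'\le L/(q\Lambda^2)$. Let $w_k$ be the weight with
\[
J=J_k=1+\lfloor\log_{32}M_k'\rfloor\asymp\log(e+M_k),
\]
and take $h_k=w_k-\E w_k$. Then $\omega_k\le2W_k/L$. Since $1-v(t)\le qt$, we have $\E\{w_k^2(1-v)\}\le12q/J_k$. Hence
\[
\Var(w_kv-\mu_kh_k)\le\E\{w_k^2(v-\mu_k)^2\}\le24q/J_k+2e^{-2\ell}W_k.
\]
Lemma~\ref{lem:row} now gives
\begin{equation}\label{eq:five}
\A_\tau\le\frac CL\sum_k\beta_k^2\bigg[\eta W_k\Big(1+\frac{W_k}L\Big)+\gamma_k\Big\{\frac q{J_k}+\frac{W_k^2}L+(W_k+qL)e^{-2\ell}\Big\}\bigg].
\end{equation}
We have $W_k\le8\cdot4^{J_k}q\Lambda$ and $J_k16^{J_k}\le32^{J_k}\le32M_k'$. The terms in \eqref{eq:five} are bounded as follows.
\begin{itemize}
\item From $M_k'\le L/(q\Lambda^2)$, we get $W_k\le CL$ and $W_k^2/L\le Cq/J_k$.
\item If $M_k<1$, then $J_k=1$ and $\eta W_k\le32q\Lambda\eta$. Otherwise $\eta W_k\le Cq\Lambda\eta M_k/J_k\le Cq\gamma_k/J_k$.
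\item If $\tau\le1$, then $Le^{-2\ell}\le4/L\le4/J_k$. Otherwise $Le^{-2\ell}\le2\tau\le2\Lambda\eta$.
\end{itemize}
The expression in square brackets is therefore at most $Cq(\Lambda\eta+\gamma_k/J_k)$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We apply Lemma~\ref{lem:dual} twice, with $m\le q/2$. Write $r=q-m\ge q/2$. Let $K=1$ and $d=r/2$, or else let $2\le K\le r/2$ and $d=\lfloor r/(2K)\rfloor$. In both cases $r/(4K)\le d\le r/(2K)$. Put $s_j=r-(K-j)d$ for $0\le j\le K$. Then $r/2\le s_j\le r$, and $s_1,\ldots,s_K$ are integers.

Take $\mbb\phi$ from Lemma~\ref{lem:cheb}, so that $\Phi(u)=e^{-s_0u}F(e^{-du})$. With $t_0=4/(Kr)$, that lemma gives
\[
|\Phi(u)|\le e^{-ru/2}\min\{1,t_0/u\}.
\]
As $\gamma\le1/2$, we also have $V(u)\ge\eta/2+\gamma e^{-ru}(1-e^{-ru/2})$. Using $1-e^{-x}\ge x/3$ on $[0,2]$, we obtain
\begin{equation}\label{eq:ratio}
\frac{\Phi(u)^2}{V(u)}\le\frac{6\min\{1,t_0/u\}^2}{\eta+\gamma r\min\{u,t_0\}}.
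\end{equation}

\emph{Step 1: the limit imposed by $b$ and $N$.} Take $m=\lfloor q/2\rfloor$, so that $q/3\le m\le r$. Integrating \eqref{eq:ratio} and using $x/(1+x)\le\log(1+x)$, we find
\[
\int_0^\infty\frac{\Phi(u)^2}{V(u)}du\le\frac{12}{\gamma r}\log\Big(1+\frac{4\gamma}{K\eta}\Big).
\]
The density of $u_l$ is at most $m$, and $\|\mbb\phi\|_1^2\le81^{K-1}$. Lemma~\ref{lem:dual} and Jensen's inequality therefore give
\begin{equation}\label{eq:stepone}
\liminf_n\A_\tau\ge\frac{q\gamma/3}{2\cdot81^{K-1}+12L\log\{1+4\gamma/(K\eta)\}}.
\end{equation}
Choose $K=\max\{1,\lfloor\Lambda/20\rfloor\}$. This is admissible because $\Lambda\le N\le q$, and it satisfies $\Lambda/40\le K\le N$. Let $x=\gamma/(\Lambda\eta)$. If $\gamma\ge\eta L^{-1/2}$, then
\[
L\log(1+x)\ge c\sqrt L/\log(e+L),\qquad81^{K-1}\le(e+L)^{0.22}.
\]
If $N=1$ and $\gamma\ge\eta/L$, then $K=1$ and $L\log(1+x)\ge\log2$. In either case the denominator in \eqref{eq:stepone} is at most $CL\log(1+x)$. Thus
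\begin{equation}\label{eq:lowone}
\mathcal R_\tau\ge\frac{cq\gamma}{L\log(1+x)}\ge\frac{cq}L\max\Big\{\Lambda\eta,\frac\gamma{\log(e+x)}\Big\}.
\end{equation}

\emph{Step 2: the limit imposed by $L/q$.} Take $K=1$ and $m=\lceil q/(3L)\rceil\le q/2$. Then $q/3\le Lm\le q/3+L$. The event that all $u_l\ge1/(Lm)$ has probability $e^{-1}$. Conditionally on it, each $u_l$ has density at most $m$ on $[1/(Lm),\infty)$. Dropping $\eta$ from \eqref{eq:ratio}, we have
\[
\int_{1/(Lm)}^\infty\frac{\Phi(u)^2}{V(u)}du\le\frac6{\gamma r}\{1+\log_+(4Lm/r)\}\le\frac C{\gamma r}\log(e+L/q).
\]
Apply Jensen's inequality conditionally on this event. As $Lm/r\ge1/3$, we get
\[
\mathcal R_\tau\ge\frac{e^{-1}m\gamma}{2+C(Lm/r)\log(e+L/q)}\ge\frac{cq\gamma}{L\log(e+L/q)}.
\]
Together with \eqref{eq:lowone}, this proves \eqref{eq:lower}.

For the statement about average length, take $\tau=0$, $K=1$, $q=2^bL$ and $\gamma=1/q$ in Step~1, and give the rows of type $0$ length one. Then $\bar q\le\gamma q+1=2$. The right-hand side of \eqref{eq:stepone} is at least $1/150$, because $L\log(1+4/L)\le4$. \qed

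\subsection{Proof of Theorem~\ref{thm:const}}
Let $v(t)=e^{-(q-1)t}$. For $\gamma\le\gamma_0$ we have $\theta(1-\gamma_0)\le V_\gamma\le2$ on $[0,1]$. Hence
\[
D(\gamma):=\E\frac{v^2}{V_\gamma(v)}=\frac1{q-1}\int_0^1\frac{x^{1+1/(q-1)}}{V_\gamma(x)}dx
\]
satisfies $D(\gamma)\ge c/q$ and $1/D(\gamma)=\{1+O(1/q)\}q/I_b(\gamma)$.

Take $w_k=v/\{D(\gamma_k)V_{\gamma_k}(v)\}$ and $h_k=w_kv-1$. Then $\mu_k=1$ and $Q=0$ in Lemma~\ref{lem:row}, and $\E\{w_k^2V_{\gamma_k}(v)\}=1/D(\gamma_k)$. It follows that $W_k=O(1/D(\gamma_k))=O(q)$ and $\omega_k=O(q/L)$. Averaging Lemma~\ref{lem:row} over the rows gives
\[
\A_0\le\frac1L\sum_k\beta_k^2\Big[\frac{\max\{1+\omega_k,\kappa_q\}}{D(\gamma_k)}+2W_k\omega_k\Big],
\]
which is the upper bound.

For the lower bound, use Lemma~\ref{lem:dual} with $m=K=1$ and $\tau=0$. Then $\Phi=v$ and $V=V_\gamma(v)$. Jensen's inequality gives
\[
\liminf_n\A_0\ge\Big\{\frac1{\gamma(1-\gamma)}+LD(\gamma)\Big\}^{-1},
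\]
and the result follows from the expansion of $D(\gamma)$. \qed

\section{Prediction error results}
\subsection{Proof of Proposition~\ref{prop:pred}}
Condition on $\mb S$, and note that $\|\mb s_i\|_2^2\le L$. Let $\mb b^\circ$ attain the minimum in the definition of $\A_\tau$.

The ridge fit is linear in $\mb Y$, so its mean is the fit to the noiseless response. Its average squared bias is therefore at most the value of the noiseless criterion at $(\alpha^*,\mb b^\circ)$. The smoother matrix has eigenvalues $1$ and $e_j/(e_j+\tau)$, where the $e_j\ge0$ are eigenvalues of the centred version of $\mb S\mb S^T/n$ and have sum at most $L$. Since $e_j^2/(e_j+\tau)^2\le e_j/(4\tau)$, the variance term is at most $\sigma^2\{1+L/(4\tau)\}/n$.

In the logistic model, put $\varepsilon_i=Y_i-p_i$. The definition of $\hat{\mb b}$ gives
\[
\mathcal E(\hat{\mb b})\le\mathcal E(\mb b^\circ)+\tau\|\mb b^\circ\|_2^2-\frac1n\mbb\varepsilon^T\mb S\mb b^\circ+\Big\{\frac1n\mbb\varepsilon^T\mb S\hat{\mb b}-\tau\|\hat{\mb b}\|_2^2\Big\}.
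\]
As $\psi''\le1/4$, we have $\mathcal E(\mb b^\circ)\le\|\mb S\mb b^\circ-\mb X\bet\|_2^2/(8n)$. The third term has mean zero. The term in braces is at most $\|\mb S^T\mbb\varepsilon\|_2^2/(4\tau n^2)$, whose mean is at most $L/(16n\tau)$. \qed

\subsection{Proof of Theorem~\ref{thm:ridge}}\label{app:ridge}
Write $\hat{\mb K}=\mb T\mb T^T/n=L^{-1}\sum_l\mb K_l$, where $\mb K_l$ comes from block $l$. The $\mb K_l$ are independent and identically distributed. They are positive semidefinite with trace at most $1$, so $\mb K_l^2\preceq\mb K_l$. Their mean $\mb K$ has entries
\[
K_{ij}=\frac1n\E\big(X_{iH_{i1}}X_{jH_{j1}}\ind_{\{H_{i1}=H_{j1}\}}\big)=\frac{\mb x_i^T\mb x_j}{n|\mb z_i\cup\mb z_j|}.
\]
Put $\mb f=\mb X\bet/\sqrt n$, $\mb R_t=(\mb K+t\mb I)^{-1}$ and $\hat{\mb R}=(\hat{\mb K}+\lambda\mb I)^{-1}$.

\emph{Step 1: a matrix inequality.} Let $\mb D=\mathrm{diag}(q_1,\ldots,q_n)$ and $\mb G=\mb X\mb X^T/n$. Let $\mb J$ be the resemblance matrix, $J_{ij}=|\mb z_i\cap\mb z_j|/|\mb z_i\cup\mb z_j|$. It is positive semidefinite, being the mean of the Gram matrix $(\ind_{\{H_{i1}=H_{j1}\}})_{i,j}$. Since $q_i+q_j=|\mb z_i\cup\mb z_j|+|\mb z_i\cap\mb z_j|$, the Schur product theorem gives
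\[
\mb D\mb K+\mb K\mb D=\mb G+\mb G\circ\mb J\succeq\mb G.
\]
In operator norm, $\|\mb R_t\|\le1/t$, $\|\mb D\|\le q$ and $\|\mb K\mb R_t\|\le1$. Consequently
\begin{equation}\label{eq:lyap}
\|\mb R_t\mb f\|_2^2\le\|\bet\|_2^2\,\|\mb R_t\mb G\mb R_t\|\le2\|\bet\|_2^2\,\|\mb R_t\mb D\mb K\mb R_t\|\le2q\|\bet\|_2^2/t.
\end{equation}
We also have $\|\mb R_t\mb f\|_2^2\le\|\mb f\|_2^2/t^2\le q\|\bet\|_2^2/t^2$. Using the first bound for $t\le1$ and the second for $t>1$,
\begin{equation}\label{eq:int}
\mb f^T\mb R_\lambda\mb f=\int_\lambda^\infty\|\mb R_t\mb f\|_2^2\,dt\le q\|\bet\|_2^2\{1+2\log_+(1/\lambda)\}.
\end{equation}

\emph{Step 2: the effect of finite $L$.} We have $\lambda\hat{\mb R}\mb f=\lambda\mb R_\lambda\mb f+\lambda\hat{\mb R}(\mb K-\hat{\mb K})\mb R_\lambda\mb f$ and $\|\lambda\hat{\mb R}\|\le1$. Moreover,
\[
\E\|(\mb K-\hat{\mb K})\mb R_\lambda\mb f\|_2^2\le\frac1L\mb f^T\mb R_\lambda\E(\mb K_1^2)\mb R_\lambda\mb f\le\frac1L\mb f^T\mb R_\lambda\mb K\mb R_\lambda\mb f\le\frac1L\mb f^T\mb R_\lambda\mb f.
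\]
By \eqref{eq:lyap} and \eqref{eq:int},
\begin{equation}\label{eq:bias}
\E\|\lambda\hat{\mb R}\mb f\|_2^2\le4q\lambda\|\bet\|_2^2+\frac{2q\|\bet\|_2^2}L\{1+2\log_+(1/\lambda)\}.
\end{equation}

\emph{Step 3: the intercept and the noise.} For a given $\alpha$, the ridge residual is $\lambda\hat{\mb R}(\mb Y-\alpha\mb1)$. At $\hat\alpha$ it equals $(\mb I-\mbb\Pi)\lambda\hat{\mb R}\mb Y$, where $\mbb\Pi$ is the orthogonal projection onto the span of $\hat{\mb R}\mb1$. Hence
\[
\hat{\mb Y}-\alpha^*\mb1-\mb X\bet=-(\mb I-\mbb\Pi)\lambda\hat{\mb R}\mb X\bet+(\hat{\mb K}\hat{\mb R}+\lambda\mbb\Pi\hat{\mb R})\mbb\varepsilon.
\]
The two terms are uncorrelated, and the first contributes at most \eqref{eq:bias} to the MSPE. In Frobenius norm, $\|\hat{\mb K}\hat{\mb R}\|_F^2\le\mathrm{tr}(\hat{\mb K})/(4\lambda)\le1/(4\lambda)$ and $\|\lambda\mbb\Pi\hat{\mb R}\|_F\le1$. The second term therefore contributes at most $2\sigma^2\{1+1/(4\lambda)\}/n$. \qed

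\section{Technical lemmas}\label{app:tech}
\begin{lem}\label{lem:weights}
Let $\mathcal Q\subset[1,q]$ have at most $N$ elements, let $\ell\ge1$, and put $\Lambda=\min\{N,\ell\}$. For each integer $J\ge1$ there is a real function $w$ on $(0,\infty)$ such that $|1-\hat w(s)|\le1$ for all $s>0$, $|1-\hat w(s)|\le e^{-\ell}$ for $s\in\mathcal Q$, and
\[
\int_0^\infty w(t)^2dt\le8\cdot4^Jq\Lambda,\qquad\int_0^\infty t\,w(t)^2dt\le\frac{12}J.
\]
\end{lem}

\begin{proof}
We first choose a Blaschke product $B(s)=\prod_j(s-a_j)/(s+a_j)$ with positive zeros. If $N\le\ell$, let the zeros be the elements of $\mathcal Q$. Otherwise take the zeros $q2^{-j}$, $0\le j\le\lceil\log_2q\rceil$, each with multiplicity $\lceil\ell\rceil$. In the second case, every $s\in[1,q]$ has a zero in $[s/2,s]$, so $|B(s)|\le3^{-\ell}$. In both cases $|B|\le1$ on $(0,\infty)$, $|B|\le e^{-\ell}$ on $\mathcal Q$, and $\sum_ja_j\le A:=4q\Lambda$.

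Next put $c_j=2^jJA$ and $G(s)=J^{-1}\sum_{j=1}^Js/(s+c_j)$. Define $w=w_0+w_1$ by
\[
\hat w_0=1-G,\qquad\hat w_1=G(1-B).
\]
These rational functions are real, vanish at infinity and have only negative poles, so they are Laplace transforms of real, exponentially decaying functions. Since $1-\hat w=GB$ and $0\le G\le1$ on $(0,\infty)$, the claims about $\hat w$ hold.

Explicitly, $w_0(t)=J^{-1}\sum_jc_je^{-c_jt}$. Thus
\[
\int w_0^2=\frac1{J^2}\sum_{j,k}\frac{c_jc_k}{c_j+c_k}\le\frac{c_J}2,\qquad
\int t\,w_0^2=\frac1{J^2}\sum_{j,k}\frac{c_jc_k}{(c_j+c_k)^2}\le\frac1{J^2}\sum_{j,k}2^{-|j-k|}\le\frac3J.
\]
On the imaginary axis $s=\mathrm iy$, each factor of $B$ has modulus one. It follows that
\[
|1-B|\le2\min\Big\{1,\frac A{|y|}\Big\},\quad|B'|\le\frac{2A}{y^2},\quad|G|\le\min\Big\{1,\frac{|y|}{c_1}\Big\},\quad|G'|\le\min\Big\{\frac1{c_1},\frac1{|y|}\Big\}.
\]
Hence $|\hat w_1|\le2\min\{1,A/|y|\}$. We also have $|\hat w_1|\le2\min\{1,|y|/c_1\}$ and $|\hat w_1'|\le4Ay^{-2}\min\{1,|y|/c_1\}$. Plancherel's theorem now gives $\int w_1^2\le8A/\pi\le3A$ and
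\[
\int t\,w_1^2\le\frac1{2\pi}\int_{\R}|\hat w_1(\mathrm iy)||\hat w_1'(\mathrm iy)|\,dy\le\frac1{2\pi}\int_{\R}\frac{8A}{y^2}\min\Big\{1,\frac{y^2}{c_1^2}\Big\}dy=\frac{16A}{\pi c_1}\le\frac3J.
\]
Finally, use $w^2\le2w_0^2+2w_1^2$ and $2^JJ+6\le2\cdot4^J$.
\end{proof}

\begin{lem}\label{lem:cheb}
For every $K\ge1$ there is a polynomial $F(y)=\sum_{j=1}^K\phi_jy^j$ with $\phi_K\ne0$, $F(1)=1$ and $\|\mbb\phi\|_1\le9^{K-1}$ such that
\[
0\le F(e^{-t})\le\min\{1,1/(K^2t)\}\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Let $P_j$ be the Chebyshev polynomials of the second kind, so that $P_0=1$, $P_1(x)=2x$ and $P_{j+1}(x)=2xP_j(x)-P_{j-1}(x)$. By induction, the absolute values of the coefficients of $P_j$ sum to at most $3^j$. As $P_{K-1}^2$ is even, $F(y)=yP_{K-1}(\sqrt y)^2/K^2$ is a polynomial of degree $K$, and $\|\mbb\phi\|_1\le9^{K-1}$. The identity $P_{K-1}(\cos x)=\sin(Kx)/\sin x$ shows that $F(1)=1$ and that $0\le F(y)\le\min\{1,y/(K^2(1-y))\}$ on $[0,1)$. For $y=e^{-t}$, we have $y/(1-y)\le1/t$.
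\end{proof}

\end{document}
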